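\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theoremMAIN*}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}

\title[One family of Sasaki--Einstein links]{One family of Sasaki--Einstein links for all even connected sums of $S^3\times S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every $m\geq 1$ the link of $x_0^{6m+1}+x_0x_1^{7m}+x_2^6+x_3^3+x_4^2$ carries a Sasaki--Einstein metric and is homeomorphic to the connected sum of $2m$ copies of $S^3\times S^4$. This gives a short proof of a theorem of Jeong, Kim, Park and Won.
\end{abstract}

\maketitle

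\section{Introduction}

A Sasakian metric on a manifold $M$ is a Riemannian metric whose cone metric on $M\times\mathbb{R}^+$ is K\"ahler. It is Sasaki--Einstein when the cone is also Ricci-flat.

In dimension five, Koll\'ar completed the proof that connected sums of any number of copies of $S^2\times S^3$ carry Sasaki--Einstein metrics (\cite{Ko07}). In dimension seven there is a parity constraint, since a closed Sasakian $7$-manifold has even third Betti number (\cite{BG67}, \cite{Fu66}). This excludes $(S^3\times S^4)^{\# n}$ for odd $n$. Jeong, Kim, Park and Won recently showed that, up to homeomorphism, all even $n$ occur (\cite{JKPW}). The purpose of this article is to give a simpler proof of their result.

\begin{theoremMAIN*}
Let $m\geq 1$ be an integer. Then some Sasaki--Einstein $7$-manifold is homeomorphic to
\[
(S^3\times S^4)^{\# 2m}.
\]
\end{theoremMAIN*}

The proof in \cite{JKPW} uses four families of hypersurface links, chosen according to the residue of $2m$ modulo $12$, and a separate example for $m=1$. Their homology is obtained from the cases of Orlik's conjecture proved by Hertling and Mase (\cite{HM22}). One family is K-polystable by the Brieskorn--Pham criterion of Liu, Sano and Tasin (\cite{LST25}). The other three are treated by Abban--Zhuang estimates along a series of flags, and these estimates take up most of that paper.

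We use a single family, given in \eqref{eq:F}, and need none of these three tools. Our polynomial is a sum of two polynomials whose monodromies have coprime orders, so the third homology group of its link is a tensor product $\ZZ^m\otimes\ZZ^2$. Its K-polystability is deduced from that of $\PP^3$ by one inequality between divisors, namely \eqref{eq:compare}.

Several ideas come from earlier work. Our family modifies the polynomials $x_0^{6m+1}+x_1^{6m+1}+x_2^6+x_3^3+x_4^2$ of \cite{JKPW}, whose links have third Betti number $12m$. Passing to a quotient by diagonal symmetries is a step found in \cite{BGK05}, \cite{LST25} and \cite{JKPW}. Our use of \eqref{eq:compare} is an instance of the well-known interpolation of K-stability in the boundary divisor (see \cite{LS14}, \cite{ADL24}). What is new is the choice of the family, and of the pair with which it is compared. As in \cite{JKPW}, the smooth structures of the links are not determined.

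\section{A family of hypersurface links}\label{section:links}

Let $f(x_0,\ldots,x_n)$, with $n\geq 1$, be a quasi-homogeneous polynomial of degree $d$ for positive integer weights $w_0,\ldots,w_n$ with greatest common divisor $1$. Assume that the origin is its only critical point. We write
\[
\widehat{X}=\{f=0\}\subset\CC^{n+1},\qquad L(f)=\widehat{X}\cap S^{2n+1}.
\]
We need the following facts from \cite[\S\S~4--6 and~9]{M68}. The link $L(f)$ is a closed $(n-2)$-connected manifold of dimension $2n-1$, and it bounds a parallelizable manifold. Its complement in $S^{2n+1}$ fibers over the circle with fiber $M_f=f^{-1}(1)$, which has the homotopy type of a wedge of $n$-spheres. The monodromy multiplies each $x_j$ by $e^{2\pi i w_j/d}$. In particular, the induced automorphism $T_f$ of $\HH_n(M_f,\ZZ)$ satisfies $T_f^d=1$.

For the rest of the article we fix $m\geq 1$ and put $k=6m+1$. Our polynomial is
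\begin{equation}\label{eq:F}
F_m=g+h,\qquad g=x_0^{k}+x_0x_1^{7m},\qquad h=x_2^6+x_3^3+x_4^2.
\end{equation}
The weights and degrees are as follows:
\[
\begin{array}{c|c|c}
 & \text{weights} & \text{degree}\\ \hline
g & (7,6) & 7k\\
h & (1,2,3) & 6\\
F_m & (42,36,7k,14k,21k) & 42k
\end{array}
\]
The factorization
\begin{equation}\label{eq:branches}
g=x_0\prod_{\zeta^m=-1}\left(x_0^6-\zeta x_1^7\right)
\end{equation}
shows that $g$ is square-free. Hence each of $g$, $h$ and $F_m$ has the origin as its only critical point.

\section{Topology of the links}\label{section:topology}

For $f$ as in Section~\ref{section:links}, let $C(f)$ be the cokernel of $T_f-1$. By Alexander and Poincar\'e duality, $\HH_n(S^{2n+1}\setminus L(f),\ZZ)\cong\HH_{n-1}(L(f),\ZZ)$. The Wang sequence of the fibration therefore reads
\begin{equation}\label{eq:Wang}
0\longrightarrow C(f)\longrightarrow \HH_{n-1}(L(f),\ZZ)\longrightarrow \HH_{n-1}(M_f,\ZZ)\longrightarrow 0,
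\end{equation}
where $\HH_{n-1}(M_f,\ZZ)$ is $\ZZ$ for $n=1$ and zero for $n\geq 2$.

We also use the Sebastiani--Thom theorem.

\begin{theorem}[\cite{ST71}, \cite{Ok73}]\label{theorem:ST}
Let $f_1$ and $f_2$ be polynomials as in Section~\ref{section:links}, in disjoint sets of variables. Then the middle integral homology group of $M_{f_1+f_2}$ is the tensor product of those of $M_{f_1}$ and $M_{f_2}$, and $T_{f_1+f_2}=T_{f_1}\otimes T_{f_2}$.
\end{theorem}

\begin{proposition}\label{proposition:topology}
We have $\HH_3(L(F_m),\ZZ)\cong\ZZ^{2m}$.
\end{proposition}

\begin{proof}
By \eqref{eq:branches}, the link $L(g)$ has $m+1$ components. Thus $C(g)\cong\ZZ^m$ by \eqref{eq:Wang}.

Every point of $L(h)$ has at least two nonzero coordinates, and the weights $1,2,3$ are pairwise coprime. So the circle acts freely on $L(h)$. The quotient is the elliptic curve with affine equation $1+x_3^3+x_4^2=0$. The coordinate $x_2$ is a section of the associated line bundle, and it has a single zero, which is simple. Hence $L(h)$ is a circle bundle of Euler number $\pm1$ over a torus, and $C(h)\cong\HH_1(L(h),\ZZ)\cong\ZZ^2$.

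Now $T_g^{7k}=1$, $T_h^6=1$ and $\gcd(7k,6)=1$. By the Chinese remainder theorem, both $T_g\otimes 1$ and $1\otimes T_h$ are powers of their product $T_{F_m}=T_g\otimes T_h$. Taking coinvariants under $T_{F_m}$ is therefore the same as taking coinvariants under these two operators. This gives
\[
\HH_3(L(F_m),\ZZ)\cong C(F_m)\cong C(g)\otimes C(h)\cong\ZZ^{2m}.\qedhere
\]
\end{proof}

\section{Sasaki--Einstein metrics and the $\delta$-invariant}\label{section:delta}

This section states the three general results on K-stability that we use. A log Fano pair is a projective Kawamata log terminal pair $(W,\Delta_W)$, with $\Delta_W$ an effective $\QQ$-divisor, such that $-(K_W+\Delta_W)$ is ample.

For $f$ as in Section~\ref{section:links} with $n\geq 3$, let $p\colon\widehat{X}\setminus\{0\}\to X$ be the quotient by the weighted action of $\CC^*$. For a prime divisor $P$ on $X$, let $e_P$ be the multiplicity of $p^*P$. Equivalently, $e_P$ is the order of the stabilizer of a general point over $P$. The branch divisor of the orbifold $X$ is
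\[
\Delta_X=\sum_P\left(1-\frac{1}{e_P}\right)P.
\]
The following is the quasi-regular case of a theorem of Collins and Sz\'ekelyhidi.

\begin{theorem}[{\cite[Theorem~1.1]{CS19}; see \cite[\S~2.3]{LST25} for this form}]\label{theorem:SE}
If $(X,\Delta_X)$ is a K-polystable log Fano pair, then $L(f)$ carries a Sasaki--Einstein metric.
\end{theorem}

K-polystability can be tested on a finite quotient.

\begin{theorem}[{\cite[Theorem~1.2]{LZ22}, \cite[Corollary~4.13]{Z21}}]\label{theorem:cover}
Let $(V,\Delta_V)$ and $(W,\Delta_W)$ be log Fano pairs, and let $\pi\colon V\to W$ be a finite Galois cover with $K_V+\Delta_V=\pi^*(K_W+\Delta_W)$. Then one pair is K-polystable if and only if the other is.
\end{theorem}

Let $(W,\Delta_W)$ be a log Fano pair, and let $E$ be a prime divisor on a normal birational model $\varphi\colon\widetilde{W}\to W$. We write $A_{\Delta_W}(E)$ for its log discrepancy with respect to $(W,\Delta_W)$. For an ample $\QQ$-divisor $N$ on $W$, set
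\[
S_N(E)=\frac{1}{\mathrm{vol}(N)}\int_0^\infty\mathrm{vol}(\varphi^*N-uE)\,du.
\]
A change of variable shows that $S_{cN}(E)=cS_N(E)$ for rational $c>0$. The $\delta$-invariant is
\[
\delta(W,\Delta_W)=\inf_E\frac{A_{\Delta_W}(E)}{S_{-(K_W+\Delta_W)}(E)}.
\]

\begin{theorem}[\cite{FO18}, \cite{BJ20}; see also \cite{Xu25}]\label{theorem:delta}
A log Fano pair with $\delta>1$ is K-polystable. A K-polystable log Fano pair has $\delta\geq 1$.
\end{theorem}

\section{K-stability by comparison with $\PP^3$}\label{section:K}

Let $\PP=\PP(1,6m,k,k)$, with coordinates $y_0,y_1,y_2,y_3$, and let $N$ be the divisor class of $\mathcal{O}_{\PP}(1)$. Since $6m$ and $k$ are coprime, $\CC^*$ acts freely on $\CC^4$ outside a subset of codimension two. In particular, $-K_{\PP}\sim(1+6m+2k)N$.

For $i=1,2,3$, let $H_i\subset\PP$ be the surface $y_i=0$. Let $B$ be the irreducible surface of degree $k$ cut out by
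\[
b=y_0^{k}+y_0y_1+y_2+y_3.
\]
We consider three divisors on $\PP$:
\begin{align*}
\Delta&=\left(1-\frac{1}{7m}\right)H_1+\frac56H_2+\frac23H_3+\frac12B,\\
\Delta_0&=\left(1-\frac{1}{6m}\right)H_1+\left(1-\frac1k\right)(H_2+H_3),\\
D&=H_1+H_2+H_3+B.
\end{align*}
Counting degrees gives
\begin{equation}\label{eq:degrees}
-(K_{\PP}+\Delta)\sim_{\QQ}\frac{13}{7}N,\qquad -(K_{\PP}+\Delta_0)\sim_{\QQ}4N.
\end{equation}

\begin{proposition}\label{proposition:lc}
The pair $(\PP,D)$ is log canonical, and $(\PP,\Delta)$ and $(\PP,\Delta_0)$ are log Fano pairs.
\end{proposition}

\begin{proof}
We first check that $y_1y_2y_3b=0$ is a simple normal crossing divisor on $\CC^4\setminus\{0\}$. It suffices to show, at each point with $b=0$, that $db$ is not in the span of those $dy_i$, $1\leq i\leq 3$, for which $y_i=0$. If $y_2\neq0$ or $y_3\neq 0$, this follows from $\partial b/\partial y_2=\partial b/\partial y_3=1$. If $y_2=y_3=0$, then $y_0(y_0^{6m}+y_1)=0$, and exactly one of the two factors vanishes. Hence
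\[
\frac{\partial b}{\partial y_0}=6my_0^{6m}+\left(y_0^{6m}+y_1\right)\neq0,
\]
as required.

This divisor is $\CC^*$-invariant, so it also has simple normal crossings on each slice $\{y_j=1\}\cong\CC^3$. The space $\PP$ is covered by the quotients of these slices by finite groups acting freely in codimension one. By \cite[Proposition~5.20]{KM98}, the pair $(\PP,D)$ is log canonical, and any boundary supported on $D$ with coefficients less than $1$ gives a Kawamata log terminal pair. Ampleness follows from \eqref{eq:degrees}.
\end{proof}

From now on, $\widehat{X}$ and $(X,\Delta_X)$ are those attached to $F_m$.

\begin{proposition}\label{proposition:covers}
There are finite Galois covers $\pi\colon X\to\PP$ and $\rho\colon\PP^3\to\PP$ with
\[
K_X+\Delta_X=\pi^*(K_{\PP}+\Delta),\qquad K_{\PP^3}=\rho^*(K_{\PP}+\Delta_0).
\]
In particular, $(X,\Delta_X)$ is a log Fano pair.
\end{proposition}

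\begin{proof}
We have $F_m=b(x_0,x_1^{7m},x_2^6,x_3^3)+x_4^2$. Hence
\[
\widehat{\pi}\colon\widehat{X}\to\CC^4,\qquad x\mapsto(x_0,x_1^{7m},x_2^6,x_3^3),
\]
is the Galois cover obtained by extracting roots of $y_1$, $y_2$, $y_3$, $-b$ of orders $7m$, $6$, $3$, $2$, respectively. Its components have degrees $42\cdot(1,6m,k,k)$, and its Galois group commutes with $\CC^*$. So it descends to a finite Galois cover $\pi$:
\[
\begin{CD}
\widehat{X}\setminus\{0\} @>{\widehat{\pi}}>> \CC^4\setminus\{0\}\\
@V{p}VV @VV{q}V\\
X @>{\pi}>> \PP.
\end{CD}
\]

Let $P$ be a prime divisor on $X$, and let $r$ be the ramification index of $\pi$ along $P$. Write the coefficient of $\pi(P)$ in $\Delta$ as $1-\frac1a$, so that $a=1$ unless $\pi(P)$ is a component of $D$. By the definition of $\Delta$, the number $a$ is the ramification index of $\widehat\pi$ over $q^{-1}(\pi(P))$. The divisor $q^*(\pi(P))$ is reduced, because the action on $\CC^4$ is free in codimension one. Pulling back $\pi(P)$ along the two routes in the diagram gives $re_P=a$. By the Hurwitz formula, the coefficient of $P$ in $\pi^*(K_{\PP}+\Delta)-K_X$ is
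\[
r\left(1-\frac1a\right)-(r-1)=1-\frac{1}{e_P}.
\]
This proves the first equality. The pair $(X,\Delta_X)$ is then log Fano by Proposition~\ref{proposition:lc} and \cite[Proposition~5.20]{KM98}.

The second equality follows in the same way from the Galois cover $\CC^4\to\CC^4$, $z\mapsto(z_0,z_1^{6m},z_2^k,z_3^k)$, where every $z_j$ has weight $1$ and every $e_P$ equals $1$.
\end{proof}

\begin{theorem}\label{theorem:K}
We have $\delta(\PP,\Delta)\geq\frac{14}{13}$, and $(X,\Delta_X)$ is K-polystable.
\end{theorem}

\begin{proof}
The space $\PP^3$ is K-polystable, since the Fubini--Study metric is K\"ahler--Einstein (\cite{B16}). Applying Theorem~\ref{theorem:cover} to $\rho$, we see that $(\PP,\Delta_0)$ is K-polystable. By Theorem~\ref{theorem:delta} and \eqref{eq:degrees}, every prime divisor $E$ over $\PP$ satisfies
\[
A_{\Delta_0}(E)\geq 4S_N(E).
\]
Also, $A_D(E)\geq0$ by Proposition~\ref{proposition:lc}.

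The coefficients of $H_1$, $H_2$, $H_3$, $B$ in $\frac12(\Delta_0+D)$ are $1-\frac{1}{12m}$, $1-\frac{1}{2k}$, $1-\frac{1}{2k}$, $\frac12$. As $k\geq7$, we obtain
\begin{equation}\label{eq:compare}
\Delta\leq\frac12\Delta_0+\frac12D.
\end{equation}
On the $\QQ$-factorial variety $\PP$, the log discrepancy of $E$ is an affine and nonincreasing function of the boundary. Therefore
\[
A_{\Delta}(E)\geq\frac12A_{\Delta_0}(E)+\frac12A_D(E)\geq 2S_N(E)=\frac{14}{13}\,S_{-(K_{\PP}+\Delta)}(E),
\]
where the equality comes from \eqref{eq:degrees}. Thus $\delta(\PP,\Delta)\geq\frac{14}{13}>1$, and $(\PP,\Delta)$ is K-polystable by Theorem~\ref{theorem:delta}. Applying Theorem~\ref{theorem:cover} to $\pi$ shows that $(X,\Delta_X)$ is K-polystable.
\end{proof}

\section{Proof of Main Theorem}

By Theorems~\ref{theorem:SE} and~\ref{theorem:K}, the link $L(F_m)$ carries a Sasaki--Einstein metric.

Closed smooth $2$-connected $7$-manifolds $M$ with torsion-free $\HH^4(M,\ZZ)$ are determined up to homeomorphism by the isomorphism class of the pair $(\HH^4(M,\ZZ),p_1(M))$ (\cite{Wi72}; see also \cite{CN19}). The link $L(F_m)$ is $2$-connected. Proposition~\ref{proposition:topology} and Poincar\'e duality give $\HH^4(L(F_m),\ZZ)\cong\ZZ^{2m}$, and $p_1(L(F_m))=0$ because the link bounds a parallelizable manifold. The manifold $(S^3\times S^4)^{\#2m}$ has the same invariants, so it is homeomorphic to $L(F_m)$. \qed

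\end{document}
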